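\documentclass[12pt]{article}

\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newcommand{\vn}{\vec{n}}
\newcommand{\ve}{\vec{e}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{A short proof of the ladder equations\\
for multiple orthogonal polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Filipuk, Van Assche and Zhang derived lowering and raising equations for
the type II multiple orthogonal polynomials from two Riemann-Hilbert
problems and the Christoffel-Darboux formula. We show that each of these
equations is the value at one point of an identity between two
polynomials, which can be checked by comparing a leading coefficient and
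finitely many moments. The proof uses only the definition of the
polynomials and one integration by parts. The transposed argument gives
the type I equations, including a term that is missing from their
original statement, and the polynomial identity also yields the
compatibility conditions.

\vspace{2mm}\noindent\textbf{Keywords:} Multiple orthogonal polynomials,
ladder operators, normal indices, moments, compatibility conditions.
\end{abstract}

\section{Introduction}

\subsection{Multiple orthogonal polynomials}

Multiple orthogonal polynomials share their orthogonality conditions among
several weights. They come from Hermite-Pad\'e approximation and also occur
in random matrix theory; an introduction is given in
\cite[Chapter 23]{Ismail}.

Let $w_1,\ldots,w_r$ be weights with finite moments on oriented, piecewise
smooth curves $\Gamma_1,\ldots,\Gamma_r$ in the complex plane. An integral
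containing $w_k$ is always taken over $\Gamma_k$. For vectors of functions
$F=(F_1,\ldots,F_r)$ and $G=(G_1,\ldots,G_r)$ we write
\[
  \ip{F}{G}=\sum_{k=1}^r\int F_k(t)G_k(t)w_k(t)\,dt .
\]
A scalar function $p$ is identified with $(p,\ldots,p)$, and vectors are
multiplied component by component. Given a multi-index
$\vn=(n_1,\ldots,n_r)\in\mathbb{N}^r$, with $|\vn|=n_1+\cdots+n_r$, we call
the $|\vn|$ numbers
\[
  \int t^mF_k(t)w_k(t)\,dt,\qquad 1\le k\le r,\quad 0\le m\le n_k-1,
\]
the \emph{$\vn$-moments} of $F$. The index $\vn$ is \emph{normal} if the
square matrix formed by the $\vn$-moments of $1,t,\ldots,t^{|\vn|-1}$ is
invertible, that is:
\begin{itemize}
\item[(N)] There is exactly one polynomial of degree $<|\vn|$ with any
prescribed $\vn$-moments.
\end{itemize}
Let $V_{\vn}$ be the space of vectors of polynomials $T=(T_1,\ldots,T_r)$
with $\deg T_k<n_k$. For the transposed matrix, invertibility reads:
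\begin{itemize}
\item[(N$'$)] Every linear functional on the polynomials of degree $<|\vn|$
is of the form $p\mapsto\ip{p}{T}$ for exactly one $T\in V_{\vn}$.
\end{itemize}
All indices are taken to be normal in this paper.

The \emph{type II polynomial} $P_{\vn}$ is the monic polynomial of degree
$|\vn|$ whose $\vn$-moments vanish. The \emph{type I polynomials} are the
components of the vector $A_{\vn}=(A_{\vn,1},\ldots,A_{\vn,r})\in V_{\vn}$
defined by
\begin{equation}\label{eq:typeI}
  \ip{p}{A_{\vn}}=\text{the coefficient of $t^{|\vn|-1}$ in $p$},
  \qquad \deg p<|\vn| .
\end{equation}

\subsection{Recurrence relations}

Denote the unit vectors by $\ve_1,\ldots,\ve_r$ and put $\ve_0=\vec{0}$.
For $n_k\ge1$ we define
\begin{equation}\label{eq:ha}
  h_{\vn,k}=\int t^{n_k-1}P_{\vn-\ve_k}(t)w_k(t)\,dt,\qquad
  a_{\vn,k}=\frac{1}{h_{\vn,k}}\int t^{n_k}P_{\vn}(t)w_k(t)\,dt ;
\end{equation}
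we check in Proposition \ref{prop:basic} that $h_{\vn,k}\neq0$. If $n_k=0$,
then $a_{\vn,k}=0$, and every term, row or column that refers to
$P_{\vn-\ve_k}$ is to be left out. With suitable constants $b_{\vn,l}$ one
has the nearest-neighbor recurrence relations
\cite[Theorem 23.1.11]{Ismail}, \cite{WVA11}
\begin{equation}\label{eq:rec}
  tP_{\vn}(t)=P_{\vn+\ve_l}(t)+b_{\vn,l}P_{\vn}(t)
  +\sum_{j=1}^r a_{\vn,j}P_{\vn-\ve_j}(t),\qquad 1\le l\le r .
\end{equation}
We need \eqref{eq:rec} only for the compatibility conditions. It plays no
part in the proof of the ladder equations.

\subsection{Earlier work on ladder equations}

For a single weight $w=e^{-v}$ that vanishes at the ends of its interval,
the monic orthogonal polynomials satisfy
\[
  P_n'(x)=\int\frac{v'(x)-v'(t)}{x-t}\,
  \frac{P_{n-1}(x)P_n(t)-P_n(x)P_{n-1}(t)}{\|P_{n-1}\|^2}\,P_n(t)w(t)\,dt,
\]
together with a companion formula for $P_{n-1}'$. These are the ladder
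equations of Chen and Ismail \cite{CI}; see also Bauldry \cite{Bauldry} and
Bonan and Clark \cite{BC}. Two derivations are in common use. One expands
$P_n'$ in the orthogonal basis and sums the expansion by the
Christoffel-Darboux formula. The other differentiates the solution of a
Riemann-Hilbert (RH) problem \cite[Chapter 4]{WVA18}. A recent account of
both is in \cite{LL}.

The extension to $r$ weights is due to Filipuk, Van Assche and Zhang
\cite{FVZ}. They take the solution $Y$ of the RH problem of size $r+1$ from
\cite{VGK}, invert it by means of the type I RH problem and Mahler's
relation, and simplify the Cauchy transforms in the four blocks of
$Y'Y^{-1}$. The remaining terms are then evaluated by a componentwise form
of the Christoffel-Darboux formula of Daems and Kuijlaars \cite{DK}. We know
of no other proof for general weights and general $r$. Weights that satisfy
Pearson equations are treated through the moment matrix in \cite{BFM}.

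Our purpose is to prove the theorem of \cite{FVZ} directly from (N). None of
the tools just listed is used, and no expansion in a basis of orthogonal
polynomials is made. The underlying principle is classical: a polynomial
that satisfies all but a few orthogonality conditions is a combination of a
few neighboring orthogonal polynomials. Shohat \cite{Shohat} applied it to
derivatives when $w'/w$ is rational. For several weights it underlies
\eqref{eq:rec} and the Christoffel and Geronimus formulas; cf.\ \cite{KV}.
What we add is a way to apply it for arbitrary weights. We fix $x$ and add
to $P_{\vn}'(t)$ a multiple of $t-x$ that restores the orthogonality. This
does not change the value at $t=x$.

\section{Statement of the results}

\subsection{Ladder equations}\label{sec:ladder}

As in \cite{FVZ}, each weight vanishes at the endpoints of its curve, and
$v_k=-\ln w_k$. We fix a point $x$ and set
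\[
  \Delta=(\Delta_1,\ldots,\Delta_r),\qquad
  \Delta_k(t)=\frac{v_k'(t)-v_k'(x)}{x-t}.
\]
The usual conventions, implicit in \cite{FVZ}, are in force: $w_k$ is
locally absolutely continuous along $\Gamma_k$, the numbers $v_k'(x)$ are
defined, and $pw_k$ and $p\Delta_kw_k$ are integrable for every polynomial
$p$. Since $w_k'=-v_k'w_k$, we have
\begin{equation}\label{eq:delta}
  (t-x)\Delta_k(t)w_k(t)=w_k'(t)+v_k'(x)w_k(t).
\end{equation}
In particular $(pw_k)'$ is integrable, so $pw_k$ has a limit at each
endpoint. This limit is zero, at a finite endpoint by hypothesis and at
infinity because $pw_k$ is integrable. Hence integration by parts produces
no boundary terms.

The main theorem is \cite[Theorem 2.1]{FVZ}. The statement there also
assumes that the functions $t^mw_k$, $m<n_k$, are linearly independent,
which we shall not use. Here and below $\vn\ne\vec{0}$, the case
$\vn=\vec{0}$ being trivial.

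\begin{theorem}\label{thm:II}
The type II polynomials satisfy the lowering equation
\begin{equation}\label{eq:lowering}
  P_{\vn}'(x)=\ip{P_{\vn}\Delta}{A_{\vn}}P_{\vn}(x)
  -\sum_{j=1}^r a_{\vn,j}\ip{P_{\vn}\Delta}{A_{\vn+\ve_j}}P_{\vn-\ve_j}(x)
\end{equation}
and, for $1\le i\le r$, the raising equations
\begin{multline}\label{eq:raising}
  P_{\vn-\ve_i}'(x)=\ip{P_{\vn-\ve_i}\Delta}{A_{\vn}}P_{\vn}(x)\\
  -\sum_{j=1}^r\Big(a_{\vn,j}\ip{P_{\vn-\ve_i}\Delta}{A_{\vn+\ve_j}}
  -v_i'(x)\delta_{i,j}\Big)P_{\vn-\ve_j}(x).
\end{multline}
\end{theorem}

Written out in full, the brackets are the integrals of \cite{FVZ}:
\[
  \ip{P\Delta}{A}=\sum_{k=1}^r\int P(t)A_k(t)
  \frac{v_k'(t)-v_k'(x)}{x-t}\,w_k(t)\,dt .
\]
It is convenient to collect the coefficients in the matrix
$N(\vn;x)=(N_{ij})_{0\le i,j\le r}$ with
\begin{equation}\label{eq:N}
\begin{aligned}
  N_{i0}&=\ip{P_{\vn-\ve_i}\Delta}{A_{\vn}},\\
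  N_{ij}&=v_j'(x)\delta_{i,j}
  -a_{\vn,j}\ip{P_{\vn-\ve_i}\Delta}{A_{\vn+\ve_j}},\qquad j\ge1.
\end{aligned}
\end{equation}
With $\bP_{\vn}=(P_{\vn},P_{\vn-\ve_1},\ldots,P_{\vn-\ve_r})^T$, the theorem
says that $\bP_{\vn}'(x)=N(\vn;x)\bP_{\vn}(x)$.

The corresponding result for type I is the following.

\begin{theorem}\label{thm:I}
For $0\le i\le r$ and $1\le l\le r$,
\begin{equation}\label{eq:ladderI}
  A_{\vn+\ve_i,l}'(x)-v_l'(x)A_{\vn+\ve_i,l}(x)
  =\sum_{j=0}^r C_{ij}A_{\vn+\ve_j,l}(x),
\end{equation}
where
\begin{align*}
  C_{i0}&=-\ip{P_{\vn}\Delta}{A_{\vn+\ve_i}},\\
  C_{ij}&=a_{\vn,j}\ip{P_{\vn-\ve_j}\Delta}{A_{\vn+\ve_i}}
  -v_j'(x)\delta_{i,j},\qquad j\ge1.
\end{align*}
\end{theorem}

In Theorem 2.2 of the arXiv version of \cite{FVZ} the right-hand sides are
the same, but the second term on the left is absent. Section
\ref{sec:example} shows that this term cannot be omitted. In other words,
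the equations stated there hold for the functions $A_{\vn+\ve_j,l}w_l$
rather than for the polynomials.

\subsection{Compatibility conditions}

Fix $l\in\{1,\ldots,r\}$. The relations \eqref{eq:rec} at $\vn$ and at the
indices $\vn-\ve_j$ give
\begin{equation}\label{eq:W}
  \bP_{\vn+\ve_l}(t)=W(t)\bP_{\vn}(t),
\end{equation}
where, for $1\le j,k\le r$,
\begin{gather*}
  W_{00}=t-b_{\vn,l},\qquad W_{0k}=-a_{\vn,k},\qquad W_{j0}=1,\\
  W_{jk}=(b_{\vn-\ve_j,j}-b_{\vn-\ve_j,l})\delta_{j,k}.
\end{gather*}
The next statement is \cite[Theorem 2.3]{FVZ}.

\begin{theorem}\label{thm:comp}
The matrices $N$ and $W$ are related by
\begin{equation}\label{eq:comp}
  N(\vn+\ve_l;x)W(x)=W'(x)+W(x)N(\vn;x).
\end{equation}
\end{theorem}

\subsection{Outline of the paper}

Section \ref{sec:proofs} contains the proofs of Theorems \ref{thm:II} and
\ref{thm:I}. For the main theorem only Sections \ref{sec:basic} and
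\ref{sec:proofII} are required. Theorem \ref{thm:comp} is proved in Section
\ref{sec:comp}, and Section \ref{sec:example} illustrates the formulas for
multiple Hermite polynomials.

\section{Proofs of Theorems \ref{thm:II} and \ref{thm:I}}\label{sec:proofs}

\subsection{Two consequences of the definitions}\label{sec:basic}

We abbreviate $h_k=h_{\vn,k}$ and let $\kappa_k$ be the coefficient of
$t^{n_k}$ in $A_{\vn+\ve_k,k}$. The following facts are standard.

\begin{proposition}\label{prop:basic}
Let $n_k\ge1$.
\begin{itemize}
\item[\rm(a)] For $0\le j\le r$ and $0\le m\le n_k-1$, the moment
$\int t^mP_{\vn-\ve_j}w_k\,dt$ is $h_k$ if $j=k$ and $m=n_k-1$, and is zero
otherwise.
\item[\rm(b)] We have $h_k\ne0$ and $a_{\vn,k}h_k\kappa_k=1$. If the
$\vn$-moments of $F$ vanish, then
\[
  \int t^{n_k}F_kw_k\,dt=a_{\vn,k}h_k\ip{F}{A_{\vn+\ve_k}} .
\]
\end{itemize}
\end{proposition}

\begin{proof}
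Part (a) restates the definitions. For (b), observe that $A_{\vn+\ve_k}$
belongs to $V_{\vn}$ apart from the term $\kappa_kt^{n_k}$ in its $k$th
component. Therefore
$\ip{F}{A_{\vn+\ve_k}}=\kappa_k\int t^{n_k}F_kw_k\,dt$. For $F=P_{\vn}$ this
reads $1=\kappa_k\int t^{n_k}P_{\vn}w_k\,dt$, by \eqref{eq:typeI}. The same
equality at the index $\vn-\ve_k$ shows that $h_k\neq0$, and (b) now follows
from \eqref{eq:ha}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:II}}\label{sec:proofII}

Fix $i\in\{0,\ldots,r\}$ and write $P=P_{\vn-\ve_i}$. By (N) there is a
polynomial $S$ of degree $<|\vn|$ such that the $\vn$-moments of
$F=S-P\Delta$ vanish. We claim that, for all $t$,
\begin{equation}\label{eq:key}
  P'(t)+(t-x)S(t)=\sum_{j=0}^r N_{ij}P_{\vn-\ve_j}(t).
\end{equation}
The theorem is the case $t=x$.

Both sides of \eqref{eq:key} have degree at most $|\vn|$. By
\eqref{eq:typeI}, the coefficient of $t^{|\vn|}$ on the left is
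$\ip{S}{A_{\vn}}=\ip{P\Delta}{A_{\vn}}=N_{i0}$, as it is on the right. By
(N), it remains to compare the $\vn$-moments. From \eqref{eq:delta},
\[
  \big(P'+(t-x)S\big)w_k=(Pw_k)'+v_k'(x)Pw_k+(t-x)F_kw_k .
\]
Multiply by $t^m$, where $0\le m\le n_k-1$, and integrate. The first term
gives $-m\int t^{m-1}Pw_k\,dt=0$. If $m\le n_k-2$, the other two terms give
zero as well. If $m=n_k-1$, then by Proposition \ref{prop:basic} they give
\[
  v_k'(x)h_k\delta_{i,k}+\int t^{n_k}F_kw_k\,dt
  =h_k\Big(v_k'(x)\delta_{i,k}+a_{\vn,k}\ip{F}{A_{\vn+\ve_k}}\Big)
  =h_kN_{ik},
\]
where the last step uses $\ip{S}{A_{\vn+\ve_k}}=0$, which holds because
$\deg S<|\vn|$. By Proposition \ref{prop:basic}(a), these are exactly the
$\vn$-moments of the right-hand side of \eqref{eq:key}. \qed

\medskip
\noindent\textbf{Remark.}
Only the normality of $\vn$ and of its neighbors $\vn\pm\ve_j$ was used.
Moreover, the numbers $v_k'(x)$ may be replaced, in $\Delta$ and in the
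equations, by arbitrary constants for which the integrals converge, since
\eqref{eq:delta} remains true. So when the curves are disjoint, as for an
Angelesco system, it does not matter how $v_k'$ is extended beyond
$\Gamma_k$.

\subsection{Proof of Theorem \ref{thm:I}}

We transpose the preceding argument. Write $B=A_{\vn+\ve_i}$. By (N$'$)
there is a $T\in V_{\vn}$ such that $G=T-\Delta B$ satisfies $\ip{p}{G}=0$
whenever $\deg p<|\vn|$. Define the vector of polynomials $U$ by
\[
  U_k(t)=B_k'(t)-v_k'(x)B_k(t)+(t-x)T_k(t).
\]
We claim that
\begin{equation}\label{eq:keyI}
  U=\sum_{j=0}^r C_{ij}A_{\vn+\ve_j}.
\end{equation}
The $l$th component of this identity at $t=x$ is \eqref{eq:ladderI}.

On both sides the $k$th component has degree at most $n_k$. Let $\tau_k$ be
the coefficient of $t^{n_k-1}$ in $T_k$, with $\tau_k=0$ if $n_k=0$. For
$n_k\ge1$, Proposition \ref{prop:basic} gives
\[
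  \tau_k=\frac{\ip{P_{\vn-\ve_k}}{T}}{h_k}
  =\kappa_ka_{\vn,k}\ip{P_{\vn-\ve_k}\Delta}{B}.
\]
Thus, for every $k$, the coefficient of $t^{n_k}$ in $U_k$ is
$\tau_k-v_k'(x)\kappa_k\delta_{i,k}=\kappa_kC_{ik}$, as it is on the right
of \eqref{eq:keyI}. The difference of the two sides therefore lies in
$V_{\vn}$. By (N$'$), it suffices to pair both sides with an arbitrary
polynomial $p$ of degree $<|\vn|$.

Let $c$ be the coefficient of $t^{|\vn|-1}$ in $p$. The right-hand side
gives $cC_{i0}$, by \eqref{eq:typeI}. On the left, \eqref{eq:delta} shows
that $U_kw_k=(B_kw_k)'+(t-x)G_kw_k$, whence
\[
  \ip{p}{U}=-\ip{p'}{B}+\ip{(t-x)p}{G}=c\ip{P_{\vn}}{G}=cC_{i0}.
\]
Here we used that $\deg p'\le|\vn|-2$, that $(t-x)p-cP_{\vn}$ has degree
$<|\vn|$, and that $\ip{P_{\vn}}{T}=0$. \qed

\section{Proof of Theorem \ref{thm:comp}}\label{sec:comp}

Let $Z$ be the left-hand side of \eqref{eq:comp} minus the right-hand side.
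Differentiating \eqref{eq:W} gives $Z\bP_{\vn}(x)=0$, and the proof in
\cite{FVZ} concludes from the linear independence of the entries of
$\bP_{\vn}$. This step needs an additional argument, because $Z$ itself
depends on $x$. We use \eqref{eq:key} to show that $Z\bP_{\vn}(t)=0$ for
all $t$, with $x$ held fixed.

We drop the index $\vn$ and mark the objects belonging to $\vn+\ve_l$ with a
plus sign. Collecting the polynomials $S$ for $i=0,\ldots,r$ in a column
$\bS$, we can write \eqref{eq:key} as
\[
  N\bP=\bP'+(t-x)\bS,\qquad N^+\bP^+=(\bP^+)'+(t-x)\bS^+ .
\]
The matrix $E=W'$ has the single nonzero entry $E_{00}=1$, and
$W(t)=W(x)+(t-x)E$. Hence \eqref{eq:W} gives
\[
  W(x)\bP=\bP^+-(t-x)E\bP,\qquad (\bP^+)'=E\bP+W(t)\bP' .
\]
Substituting these four relations into $Z\bP=N^+W(x)\bP-E\bP-W(x)N\bP$, we
find
\[
  Z\bP(t)=(t-x)\bD(t),\qquad
  \bD=E\bP'+\bS^+-N^+E\bP-W(x)\bS .
\]
In Section \ref{sec:proofII} we saw that the coefficient of $t^{|\vn|}$ in
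$\bS^+$ is column $0$ of $N^+$. Since $N^+E\bP$ is this column times
$P_{\vn}$, the entries of $\bD$ have degree $<|\vn|$.

Now let $0\le m\le n_k-1$. When we integrate against $t^mw_k$, the term
$N^+E\bP$ drops out, and we may replace $\bS^+$ by $W(t)\bP\Delta_k$ and
$\bS$ by $\bP\Delta_k$. Thus
\[
  \int t^m\bD\,w_k\,dt=E\int t^m\big(\bP'+(t-x)\Delta_k\bP\big)w_k\,dt .
\]
By \eqref{eq:delta}, the only entry that could be nonzero is
\[
  \int t^m\big((P_{\vn}w_k)'+v_k'(x)P_{\vn}w_k\big)\,dt,
\]
and it vanishes by integration by parts and orthogonality. Therefore
$\bD=0$ by (N), and $Z\bP(t)=0$ for all $t$.

Finally, the entries of $\bP$ are linearly independent over $\mathbb{C}$.
Indeed, $P_{\vn}$ is the only one of degree $|\vn|$, and the others have
independent $\vn$-moments by Proposition \ref{prop:basic}. As $Z$ does not
depend on $t$, we conclude that $Z=0$. \qed

\section{An example}\label{sec:example}

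The multiple Hermite polynomials belong to the weights
$w_k(t)=e^{-t^2+c_kt}$ on the real line, with distinct real $c_k$; see
\cite[\S 23.5]{Ismail}. Here $v_k'(t)=2t-c_k$ and $\Delta_k=-2$. The
auxiliary polynomial is $S=0$ for $i=0$ and $S=-2P_{\vn-\ve_i}$ for
$i\ge1$. Every bracket follows at once from the definitions, and Theorem
\ref{thm:II} gives the known relations
\begin{align*}
  P_{\vn}'(x)&=2\sum_{j=1}^r a_{\vn,j}P_{\vn-\ve_j}(x),\\
  P_{\vn-\ve_i}'(x)&=-2P_{\vn}(x)+(2x-c_i)P_{\vn-\ve_i}(x).
\end{align*}
Theorem \ref{thm:I} gives
\begin{align}
  A_{\vn,l}'(x)-(2x-c_l)A_{\vn,l}(x)
  &=-2\sum_{j=1}^r a_{\vn,j}A_{\vn+\ve_j,l}(x),\label{eq:hermiteI}\\
  A_{\vn+\ve_i,l}'(x)&=2A_{\vn,l}(x)+(c_i-c_l)A_{\vn+\ve_i,l}(x).\nonumber
\end{align}
Take $r=1$, $c_1=0$ and $n_1=1$. Then $A_{1,1}=\pi^{-1/2}$,
$A_{2,1}(x)=2\pi^{-1/2}x$ and $a_{1,1}=1/2$, so both sides of
\eqref{eq:hermiteI} equal $-2\pi^{-1/2}x$. Since $A_{1,1}'=0$, the equation
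would be false without the term containing $v_l'(x)$ on the left of
\eqref{eq:ladderI}.

\begin{thebibliography}{99}

\bibitem{Bauldry}
W.~C. Bauldry, Estimates of asymmetric Freud polynomials on the real line,
J. Approx. Theory 63 (1990), 225--237.

\bibitem{BC}
S.~S. Bonan and D.~S. Clark, Estimates of the Hermite and the Freud
polynomials, J. Approx. Theory 63 (1990), 210--224.

\bibitem{BFM}
A. Branquinho, A. Foulqui\'e-Moreno and M. Ma\~nas, Multiple orthogonal
polynomials: Pearson equations and Christoffel formulas, arXiv:2106.12707.

\bibitem{CI}
Y. Chen and M.~E.~H. Ismail, Ladder operators and differential equations for
orthogonal polynomials, J. Phys. A 30 (1997), 7817--7829.

\bibitem{DK}
E. Daems and A.~B.~J. Kuijlaars, A Christoffel-Darboux formula for multiple
orthogonal polynomials, J. Approx. Theory 130 (2004).

\bibitem{FVZ}
G. Filipuk, W. Van Assche and L. Zhang, Ladder operators and differential
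equations for multiple orthogonal polynomials, J. Phys. A 46 (2013), 205204;
arXiv:1204.5058. All references here are to the arXiv version.

\bibitem{Ismail}
M.~E.~H. Ismail, Classical and Quantum Orthogonal Polynomials in One
Variable, Cambridge University Press, 2005.

\bibitem{KV}
R. Kozhan and M. Vaktn\"as, Determinantal formulas for rational
perturbations of multiple orthogonality measures, arXiv:2407.13961.

\bibitem{LL}
S. Lyu and Y. Lyu, Ladder operators for Laguerre-type and Jacobi-type
orthogonal polynomials, arXiv:2508.01722.

\bibitem{Shohat}
J. Shohat, A differential equation for orthogonal polynomials, Duke Math. J.
5 (1939), 401--417.

\bibitem{WVA11}
W. Van Assche, Nearest neighbor recurrence relations for multiple orthogonal
polynomials, J. Approx. Theory 163 (2011), 1427--1448.

\bibitem{WVA18}
W. Van Assche, Orthogonal Polynomials and Painlev\'e Equations, Cambridge
University Press, 2018.

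\bibitem{VGK}
W. Van Assche, J.~S. Geronimo and A.~B.~J. Kuijlaars, Riemann-Hilbert
problems for multiple orthogonal polynomials, in: Special Functions 2000,
Kluwer, Dordrecht, 2001, pp.~23--59.

\end{thebibliography}

\end{document}
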